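\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^\top}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

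\begin{document}

\title{Set-theoretic equations for tensors\\ of border rank at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $m,n,l$ we give equations of degree at most $24$ whose zero set is the
variety of complex $m\times n\times l$ tensors of border rank at most $5$. They
are the minors of flattenings (degree $6$) and of Koszul flattenings (degrees
$11,16,21$), two conditions on commutators (degrees $15,24$), and conditions
coming from the syzygies of the variety of rank one matrices (degree at most $17$).
\end{abstract}

\section{Introduction}

Denote by $V_r(m,n,l)$ the set of tensors in $\C^m\ot\C^n\ot\C^l$ whose border
rank does not exceed $r$. It is the cone over a secant variety of a Segre variety.
Its equations certify lower bounds in complexity theory, and they determine the
general Markov model with $r$ states on every trivalent tree \cite{AR,DK}. For
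$r\le3$ generators of the ideal are known \cite{LM,LW}. The case $r=4$ is Allman's
salmon problem. Friedland \cite{Fr} cut out $V_4(4,4,4)$ in degrees $5,9,16$. Bates
and Oeding \cite{BO} found numerically, and Friedland and Gross \cite{FG} proved,
that degrees $5,6,9$ suffice.

For $r=5$ the closest result is due to Jelisiejew, Landsberg and Pal \cite{JLP}.
They proved that a \emph{concise} $5\times5\times5$ tensor, that is, one which does
not fit in a smaller format, has border rank $5$ exactly when it satisfies the
$111$-equations, which are minors of size $71$. This leaves the formats
\[
3\times4\times4,\quad 4\times4\times4,\quad 3\times4\times5,\quad
4\times4\times5,\quad 3\times5\times5,\quad 4\times5\times5 .
\]
They play the role that the single format $3\times3\times4$ plays in \cite{Fr,FG}.
Their tensors of border rank $5$ are restrictions of concise $5\times5\times5$
tensors of border rank $5$ \cite{JJ}, but this gives a parametrization and no
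equations. Oeding and Sam \cite{OS} treated, by computer, border rank $5$ in
$(\C^2)^{\ot5}$. To our knowledge no defining equations were known even for
$V_5(4,4,4)$.

The purpose of this paper is to solve the set-theoretic problem for $r=5$ in all
formats. Theorem \ref{main} lists four sets of conditions, of degree at most $24$,
which define $V_5(m,n,l)$. Two of them are the usual flattening and Koszul
flattening conditions \cite{St,LO}. These do not suffice, and we add the other two.
No computer calculation is used.

The first addition concerns a space $W$ spanned by five slices. If $W$ is a limit
of spaces spanned by rank one matrices, it need not be spanned by its
scheme-theoretic intersection with the variety of rank one matrices. We show that
it is spanned by the \emph{derived} intersection, and that this property is
expressed by equations of degree at most $17$. The construction uses Weyman's
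geometric technique \cite{We} and is related to the Chow complexes of Eisenbud and
Schreyer \cite{ES}. The second addition concerns $4\times4\times4$ tensors. It
records the shape of the commutators of three $4\times4$ matrices that extend to
commuting $5\times5$ matrices. Commutators were brought into the subject by Strassen
\cite{St}. For commuting extensions see \cite{Ko}, and see \cite{Li} for a similar
use of them for cubic forms. We also use the symmetrization idea of \cite{Fr}.

The paper is organized as follows. In \S2 we state the characterization and prove
that its conditions are necessary. In \S3 we prove that they are sufficient for
tensors with five independent slices. The formats $3\times4\times4$ and
$4\times4\times4$ are treated in \S4 and \S5. In \S6 we finish the proof and list
the defining polynomials.

\section{A characterization of $V_5(m,n,l)$}

Let $T\in A\ot B\ot C$. For $\alpha\in A^*$ the \emph{slice} $T(\alpha)\in B\ot C$
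is also viewed as a map $B^*\to C$, and similarly for the other factors. A
\emph{restriction} of $T$ is its image under three linear maps on the factors,
followed by a permutation of the factors. Symbols such as $A_k,B_k,C_k,W_k$ denote
subspaces of dimension $k$. We consider four conditions.

\medskip\noindent
\textbf{(F) The flattening conditions.} $\dim T(A^*)\le5$.

\medskip\noindent
\textbf{(K) The Koszul conditions.} Let $\dim A=k\in\{3,4,5\}$, with slices
$X_0,\dots,X_{k-1}$. The map
\begin{equation}\label{kos}
A\ot B^*\to\Lambda^2A\ot C,\qquad (y_i)\mapsto (X_iy_j-X_jy_i)_{i<j}
\end{equation}
has rank at most $5(k-1)$.

\medskip\noindent
\textbf{(C) The commutator conditions.} Let $T$ be $4\times4\times4$, with slices
$X_0,\dots,X_3$. For the cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
\[
K_i=X_j(\adj X_0)X_k-X_k(\adj X_0)X_j,\qquad J=\sum_{i=1}^3X_i(\adj X_0)K_i .
\]
\begin{itemize}
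\item[(C1)] For every $y\in\C^4$ the vectors $K_1y,K_2y,K_3y$ are linearly dependent.
\item[(C2)] The matrices $K_1,K_2,K_3,J$ are linearly dependent.
\end{itemize}

\noindent
\textbf{(S) The syzygy conditions.} Let
\begin{equation}\label{format}
\dim C=5,\qquad \dim A,\dim B\in\{3,4,5\},\qquad(\dim A,\dim B)\ne(3,3).
\end{equation}
On the space $\PP A$ of lines in $A$ let $\cR=\ker(A^*\ot\cO\to\cO(1))$. On
$Y=\PP C^*\times\PP A$ let $\xi=\cO(-1,0)\ot\cR\ot B^*$. Evaluation on $T$ is a map
$\xi\to\cO_Y$, which vanishes at the points $(\gamma,x)$ with
$T(\gamma)\in x\ot B$. Its Koszul complex gives
\[
H(T)=\HH^0\big(Y,\Lambda^\bullet\xi\ot\cO(1,0)\big),\qquad
\iota:\ C=H^0(Y,\cO(1,0))\to H(T).
\]
By \cite[Theorems 5.1.2 and 5.4.1]{We} this hypercohomology is computed by a minimal
equivariant complex of free modules over the polynomials in $T$, in which
$H^j(\Lambda^k\xi\ot\cO(1,0))$ has homological degree $k-j$ and internal degree $k$.

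Let us find its first two terms. Since $\cR$ has no cohomology and
$\PP C^*=\PP^4$, the values $1\le k\le5$ contribute nothing. For $k\ge6$ write
$\Lambda^k(\cR\ot B^*)=\bigoplus_{|\lambda|=k} S_\lambda\cR\ot S_{\lambda'}B^*$.
By Bott's theorem $H^i(S_\lambda\cR)$ vanishes unless $i\ge1$ and
$\lambda_i>i\ge\lambda_{i+1}$, and then it equals
$S_{(\lambda_1-1,\dots,\lambda_i-1,i,\lambda_{i+1},\dots)}A^*$. Its homological
degree is $k-4-i$. This is at most $1$ only for hooks of size $6$ and for
$\lambda=(3,3),(4,3),(3,3,1)$. Omitting the factor $\Lambda^5C^*$, we find that
$H(T)$ is the cokernel of
\[
\begin{pmatrix}\sigma(T)&\psi(T)\\0&\mu(T)\end{pmatrix}:\ \sS\oplus\sQ\to C\oplus\sP,
\]
where
\begin{align*}
\sP&=S_{222}A^*\ot S_{222}B^*,\\
\sQ&=(S_{322}A^*\ot S_{2221}B^*\ \oplus\ S_{2221}A^*\ot S_{322}B^*)\ot C^*,\\
\sS&=S_{411}A^*\ot S_{21111}B^*\ \oplus\ S_{3111}A^*\ot S_{3111}B^*\ \oplus\
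S_{21111}A^*\ot S_{411}B^*.
\end{align*}
The entries of $\mu,\sigma,\psi$ have degrees $1,6,7$ in $T$, and $\iota$ is induced
by the inclusion of $C$. The conditions (S) are
\begin{equation}\label{syz}
\sigma(T)=0,\qquad \psi(T)\eta(T)=0,
\end{equation}
where $\eta$ runs over the polynomial maps $A\ot B\ot C\to\sQ$ of degree at most
$10$ such that $\mu\eta=0$ identically. The maps $\eta$ that we need are given by
Cramer's rule in the proof of Lemma \ref{iso}.

\begin{theo}\label{main}
A tensor $T\in\C^m\ot\C^n\ot\C^l$ has border rank at most $5$ if and only if all its
restrictions, in the formats indicated above, satisfy {\rm(F), (K), (C)} and
{\rm(S)}. In particular $V_5(m,n,l)$ is the zero set of polynomials of degree at
most $24$.
\end{theo}

We call $T$ \emph{admissible} if all its restrictions satisfy these conditions.
When $X_0$ is invertible we multiply all slices by $X_0^{-1}$, so that $X_0=I$.
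In the $4\times4\times4$ case we then have $K_i=[X_j,X_k]$ and
$J=\sum X_iK_i=\sum K_iX_i$.

\begin{proof}[Proof of necessity]
The conditions are closed, and restriction does not increase border rank. So it
suffices to check them on a general sum of five rank one tensors. Condition (F) is
clear, and (K) holds because \eqref{kos} has rank $k-1$ for a rank one tensor.

For (C), write the slices as $PD_iQ$ with $D_i$ diagonal of size $5$. We may assume
$D_0=I$ and $PQ=I$. After a conjugation the $X_i$ are the corners of commuting
matrices
\begin{equation}\label{ext}
\widetilde X_i=\begin{pmatrix}X_i&u_i\\v_i&t_i\end{pmatrix},\qquad i=1,2,3 .
\end{equation}
Matrices of this form commute if and only if, for all $j,k$,
\begin{gather}
[X_j,X_k]=u_kv_j-u_jv_k,\label{e1}\\
X_ju_k+t_ku_j=X_ku_j+t_ju_k,\qquad v_jX_k+t_jv_k=v_kX_j+t_kv_j.\label{e2}
\end{gather}
(The remaining equation $v_ju_k=v_ku_j$ is the trace of \eqref{e1}.) From \eqref{e1}
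we get $\sum(v_iy)K_iy=0$, and all $K_iy$ vanish if all $v_iy$ do. This gives (C1).
Substituting \eqref{e1} and \eqref{e2} in $J$ gives $J=\sum t_iK_i$, hence (C2).

For (S), let $T=\sum a_i\ot b_i\ot c_i$ and let $(\gamma_i)$ be the basis dual to
$(c_i)$. The Koszul complex maps to the structure sheaf of the five points
$(\gamma_i,a_i)$. This gives a map $H(T)\to\C^5$ whose composition with $\iota$ is
bijective. So $\iota$ is injective, which means that $\sigma(T)=0$ and that
$\psi(T)$ vanishes on $\ker\mu(T)$.
\end{proof}

\begin{lemma}\label{basic}
Let $T$ be an admissible $4\times4\times4$ tensor with slices $I,X_1,X_2,X_3$.
\begin{enumerate}
\item Every linear combination of the $K_i$ has rank at most $2$. The $K_i$ have a
nonzero common kernel, and so do the $K_i\trans$.
\item If the slices are block triangular with $2\times2$ blocks, then each diagonal
block spans a space of dimension at most $3$.
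\end{enumerate}
\end{lemma}

\begin{proof}
When $X_0=I$, an element of the kernel of \eqref{kos} has $y_i=X_iy_0$. So this
kernel is isomorphic to the common kernel of the commutators. Every combination of
the $K_i$ is the commutator of two slices, so part 1 follows from (K) for $k=3,4$.
If a block spans all $2\times2$ matrices, choose $X_1,X_2,X_3$ so that their blocks
are the Pauli matrices. Then the blocks of the $K_i$ span $\mathfrak{sl}_2$, and the
block of $J$ is a nonzero scalar. This contradicts (C2).
\end{proof}

For a space of matrices $W$ let $\brank W$ be the border rank of a tensor whose
slices span $W$. It is monotone and subadditive in $W$. Since $V_r$ is closed, a
bound on the border rank of the general member of an irreducible family holds for
all its members. We use this repeatedly, together with the following known facts.

\begin{enumerate}
\item[(B1)] Let $p_1,\dots,p_s$ be rank one matrices, and let $\tau_i$ be tangent at
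$p_i$ to the cone of rank one matrices. The span of the $p_i$ and of all
$\sum\lambda_i\tau_i$ with $\sum\lambda_ip_i=0$ has border rank at most $s$.
Similarly, if the $p_i$ are rank one tensors with $\sum p_i=0$, then
$\brank\sum\tau_i\le s$. (Move $p_i$ in the direction $\tau_i$.)
\item[(B2)] A $2\times n\times l$ tensor has border rank at most $\max(n,l)$, and a
$3\times3\times5$ tensor has border rank at most $5$. Four symmetric $3\times3$
matrices span a space of border rank at most $4$, because a general pencil of conics
has four base points. The same holds for four matrices
$\left(\begin{smallmatrix}S&g\\0&h\end{smallmatrix}\right)$ with $S$ symmetric of
size $2$ and $h\in\C$. Indeed, these are the limits of the conjugates of
$\left(\begin{smallmatrix}S&\eps g\\ \eps g\trans&h\end{smallmatrix}\right)$ by
$\mathrm{diag}(1,1,\eps)$.
\item[(B3)] Consider a space of matrices of rank at most $2$ whose columns span at
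least three dimensions, and whose rows do too. Either it is equivalent to the space
of skew $3\times3$ matrices, or all its members have the form $up+qv$ with a fixed
column $u$ and a fixed row $v$ \cite{EH}.
\item[(B4)] For $k\le4$ and $d\le5$, every commuting $k$-tuple of $d\times d$
matrices is a limit of simultaneously diagonalizable tuples, with one exception
\cite{JS}. For $k=4$ and $d=4,5$ there is a second component. Its general member is
conjugate to a tuple
$\lambda_iI_4+\left(\begin{smallmatrix}0&N_i\\0&0\end{smallmatrix}\right)$ with
$2\times2$ blocks, plus a $1\times1$ direct summand if $d=5$.
\end{enumerate}

\section{The case of five independent slices}

\begin{claim}\label{five}
A concise admissible tensor of format \eqref{format} has border rank $5$.
\end{claim}

This section is devoted to the proof of Claim \ref{five}. Let $T$ be such a tensor.

\begin{lemma}\label{iso}
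The map $\iota:C\to H(T)$ is bijective.
\end{lemma}

\begin{proof}
Since $\sigma(T)=0$, we must show that $\mu=\mu(T)$ is onto and that $\psi=\psi(T)$
factors through $\mu$.

By Pieri's rule, on each summand of $\sQ$ the map $\mu$ is a constant times the
contraction with $T$. The constants are nonzero. To see this, suppose $\dim B\ge4$
and take a general tensor $T_0$ in a $3\times4\times5$ coordinate subspace. It has
no slice $T_0(\gamma)$ of rank at most $1$ with $\gamma\ne0$. So $H(T_0)=0$ and
$\mu(T_0)$ is onto. The summand containing $S_{2221}A^*$ cannot reach the weights of
$\sP$ that involve only the three chosen coordinates of $A$. Hence the constant of
the first summand is nonzero. The second summand is symmetric.

Let $G=\mathrm{Gr}(3,A^*)\times\mathrm{Gr}(3,B^*)$. Each $g\in G$ determines a line
$\sP_g\subset\sP$, and $\sP^*=H^0(G,\cO(2,2))$. A \emph{frame} $f$ is a pair of
subspaces $A'\subset A^*$, $B'\subset B^*$ of dimensions $(3,4)$ or $(4,3)$. It
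determines subspaces $\sP_f\subset\sP$ and $\sQ_f\subset\sQ$, and it contains a
$\PP^3$ of points $g$. For a frame of type $(3,4)$ put $E=(B')^*\cong\Lambda^3B'$.
On this frame $\mu$ is, up to a nonzero scalar,
\[
\sQ_f=E\ot(A'\ot C^*)\to\sP_f=S^2E,\qquad e\ot z\mapsto e\cdot T(z),
\]
and the lines $\sP_g$ are spanned by the squares $e^2$. Call $f$ \emph{good} if
$T:A'\ot C^*\to E$ is onto, and similarly for type $(4,3)$.

A general frame of either type is good. Indeed, a general slice $T(\alpha):C^*\to B$
has rank at least $2$, and each further general slice enlarges the sum of the images
until that sum is $B$. So the $\sP_f$ and the $\sQ_f$ of good frames span $\sP$ and
$\sQ$. In particular $\mu$ is onto.

For a good frame, the kernel of $\mu$ on $\sQ_f$ is spanned by vectors of
$10\times10$ minors, since $\dim\sP_f=10$. By \eqref{syz} we get
$\psi=\theta_f\mu$ on $\sQ_f$ for a unique $\theta_f:\sP_f\to C$. Suppose that $g$
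lies in two good frames $f,f'$, and let $p$ span $\sP_g$. Solving $T(z)=e$ by
Cramer's rule gives a cubic map $\eta$ with values in $\sQ_f$ and a quartic
polynomial $\delta$, such that $\mu\eta=\delta p$ identically and $\delta(T)\ne0$.
Define $\eta',\delta'$ in the same way from $f'$. Applying \eqref{syz} to
$\delta'\eta-\delta\eta'$ gives $\theta_f(p)=\theta_{f'}(p)$.

Thus the $\theta_f$ define a rational section $\theta$ of $C\ot\cO(2,2)$, regular at
every point of every good frame. Its polar divisor misses a $\PP^3$ in each factor
of $G$ of positive dimension, so this divisor is zero. Hence $\theta$ is a linear map
$\sP\to C$, and $\psi=\theta\mu$.
\end{proof}

Let $W=T(C^*)\subset A\ot B$, so that $C=W^*$. Let $\Sigma=\PP A\times\PP B$, let
$Z$ be the scheme $\Sigma\cap\PP W$, and let $\pi:\Sigma\to\PP A$ be the projection.
Let $\cK$ be the Koszul complex on $\Sigma$ of the bilinear forms in $W^\perp$,
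twisted by $\cO(1,1)$. Its cohomology sheaves are $\cO_Z$-modules. Inside
$\PP(A\ot B)\times\PP A$ the variety $\Sigma$ is the zero scheme of a regular
section of $\cO(1)\ot\cR^*\ot B$. Therefore $\cK$ and the Koszul complex of \S2 both
compute $\cO_\Sigma\ot^L\cO_{\PP W}(1)$, and
\[
W^*=H(T)=\HH^0(\Sigma,\cK).
\]
This description is symmetric in $A$ and $B$. The right side splits according to the
connected components $\Gamma$ of $Z$. Dualizing, we obtain
\begin{equation}\label{split}
W=\bigoplus_\Gamma W_\Gamma,\qquad \Gamma\subset\PP W_\Gamma .
\end{equation}

Let $\cF=\cF_W$ be the cokernel of $W^\perp\ot\cO(-1)\to B^*\ot\cO$ on $\PP A$. Its
fiber at $x$ is dual to $\{b:x\ot b\in W\}$, and $Z=\mathrm{Proj\,Sym}\,\cF$. So the
components of $Z$ correspond to those of the support of $\cF$, and
$\cF=\bigoplus\cF_\Gamma$. Put $\cG=R\pi_*\cK$. The terms of $\cK$ in degrees
$-k\le-2$ contribute to $\cG$ only for $k>\dim B$, and then in degree
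$\dim B-1-k\le-2$. Hence
\begin{equation}\label{push}
\cH^0(\cG)=\cF(1),\qquad \cH^j(\cG)=0\quad\text{for }j>0 .
\end{equation}

\begin{lemma}\label{comp}
Let $\Gamma$ be a connected component of $Z$.
\begin{enumerate}
\item Suppose that $\pi(\Gamma)$ is a point. Then the tensor
$A^*\ot B^*\to W_\Gamma^*$ is obtained, by a linear map on the second factor, from a
tensor whose slices are the identity and $\dim A-1$ commuting matrices of size
$\dim W_\Gamma$.
\item Suppose that $\pi(\Gamma)=\PP A_2$ and that $\cF_\Gamma$ is generically a line
bundle on this reduced line. If all elements of $B'^\perp$ have image zero in
$\cF_\Gamma$, for a subspace $B'\subset B$, then
$W_\Gamma\subset A_2\ot B+A\ot B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case \eqref{push} gives $W_\Gamma^*=H^0(\cF_\Gamma(1))$. The required
tensor is the multiplication $A^*\ot H^0(\cF_\Gamma)\to H^0(\cF_\Gamma(1))$.

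In the second case the support has dimension one, so there is an exact sequence
\[
0\to H^1(\cH^{-1}(\cG_\Gamma)(-1))\to\HH^0(\cG_\Gamma(-1))\to H^0(\cF_\Gamma)\to0 .
\]
An element $\beta\in B'^\perp$ is a section of $\cO_\Sigma(0,1)$ and defines a class
in the middle term. By hypothesis this class lies in the left term. Let
$\alpha\in A_2^\perp$. Over a dense open subset of $\PP A_2$ the scheme $Z$ is
isomorphic to the line, so there $\alpha$ annihilates
$\cH^{-1}(\cG)=\pi_*\cH^{-1}(\cK)$. Hence multiplication by $\alpha$ on
$\cH^{-1}(\cG_\Gamma)$ factors through a sheaf of finite support, and it induces zero
on $H^1$. Thus $\alpha\ot\beta$ is zero in $\HH^0(\cG_\Gamma)=W_\Gamma^*$.
\end{proof}

For $B'\subset B$ put $W'=W\cap(A\ot B')$, and let $W''$ be the image of $W$ in
$A\ot B/B'$. There is an exact sequence
\begin{equation}\label{seq}
\cF_{W''}\to\cF\to\cF_{W'}\to0,
\end{equation}
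in which the image of the first map is generated by $B'^\perp$.

\begin{corol}\label{line}
Suppose that $W$ contains no subspace $A_2\ot B_2$. Suppose also that
$W'\subset A_2\ot B'$, that $\dim W'=\dim B'+1\le4$, and that $W''$ contains no
nonzero $x\ot b$ with $x\in A_2$. Then $\PP A_2=\pi(\Gamma)$ for a component
$\Gamma$, and $W_\Gamma\subset A_2\ot B+A\ot B'$.
\end{corol}

\begin{proof}
Near $\PP A_2$ we have $\cF_{W''}=0$. So there $\cF=\cF_{W'}$ is a sheaf on the
reduced line, and $B'^\perp$ maps to zero. By a dimension count all its fibers are
nonzero. If its generic rank were at least $2$, then $W'$ would be the sum of the
fibers over two general points, and a third point would show that
$W'=A_2\ot B_2$. So Lemma \ref{comp}(2) applies.
\end{proof}

In each case below we assume that the earlier cases do not occur, even after
exchanging $A$ and $B$. Given $A_2$ and $B_2$, we choose complements and write
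\[
w=\begin{pmatrix}*&r(w)\\ s(w)&p(w)\end{pmatrix},\qquad
N=A_2\ot B+A\ot B_2=\{w:p(w)=0\}.
\]

\subsection{The case $W\supset A_2\ot B_2$}\label{quadric}

Write $W=A_2\ot B_2+\spn w$. If $\rank p(w)\ge2$, then by row and column operations
$W$ restricts to the space spanned by $I_4$ and $\mathfrak{sl}_2\oplus0$. This
contradicts Lemma \ref{basic}(2). So $w=a\ot b+\tau$ with $\tau\in N$.

Take five matrices $x_i\ot y_i$ that span $A_2\ot B_2$ and have sum zero. The
relations among the $x_i$, and those among the $y_i$, form subspaces of dimension $3$
in $\C^5$. So there are scalars with $\sum s_iy_i=0$, $\sum t_ix_i=0$ and
$\sum s_it_i=1$. Write $\tau=\sum(x_i\ot b_i+a_i\ot y_i)$. Then
\[
\sum_i(x_i+\eps s_ia+\eps^2a_i)\ot(y_i+\eps t_ib+\eps^2b_i)=\eps^2w+O(\eps^3).
\]
Hence $W$ is the limit of the spans of the five summands.

\subsection{The case $\dim W\cap(A_2\ot B_3)=4$}\label{cubic}

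Let $W_4$ be this intersection and write $W=W_4+\spn w$. By (B2) we have
$\brank W_4=4$, so we may assume that all points of $Z$ lie in $\PP W_4$. Then
$\pi(Z)=\PP A_2$, and $Z$ is connected. If $w\notin A_2\ot B+A\ot B_3$, then
Corollary \ref{line} applies with $B'=B_3$ and gives a contradiction. So
$w\in A_2\ot B+A\ot B_3$. A general $W_4\subset A_2\ot B_3$ is spanned by a twisted
cubic of rank one matrices. Five points of this cubic satisfy a relation with nonzero
coefficients, and their tangent spaces span $A_2\ot B+A\ot B_3$. By (B1),
$\brank W\le5$.

\subsection{The case $\dim W\cap(A_2\ot B_2)=3$}\label{conic}

Let $W_3$ be this intersection. It is spanned by a conic in $Z$, possibly a pair of
lines. Since the earlier cases do not occur,
\begin{equation}\label{rs}
\text{if $w\in (W\cap N)\setminus W_3$ and one of $r(w),s(w)$ is zero, then the
other has rank $2$.}
\end{equation}
In particular all rank one matrices in $W\cap N$ lie in $W_3$.

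\medskip
\emph{Assume that $W\cap N=W_3$.} Corollary \ref{line} with $B'=B_2$ gives a
component with $W_\Gamma=W_3$. By \eqref{split} the other summands have total
dimension $2$. So the other components lie in a line, and each of them is contracted
to a point by one of the two projections. By Lemma \ref{comp}(1) and (B4),
$\brank W\le3+2$.

\medskip
\emph{Assume that $\dim W\cap N=4$.} Write $W\cap N=W_3+\spn{w_1}$ and
$W=W_3+\spn{w_1,w_2}$. Four points on a smooth conic and (B1) show that
\begin{equation}\label{four}
\brank(W_3+\spn\tau)\le4\qquad\text{for all $W_3\subset A_2\ot B_2$ and $\tau\in N$.}
\end{equation}
So we may assume that all points of $Z$ lie in $\PP(W\cap N)$. Then $Z$ is supported
on the conic and is connected. If $\rank r(w_1)=2$, then Corollary \ref{line} with
$B'=B_2$ gives $W\subset N$, which is false. The same applies to $s(w_1)$. By
\eqref{rs} both blocks have rank one, that is,
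\[
w_1\equiv x\ot b+a\ot y\pmod{A_2\ot B_2},
\]
with nonzero $x\in A_2$, $y\in B_2$ and with $a\notin A_2$, $b\notin B_2$. By
\eqref{seq}, away from $x$ we have $\cF=\cF_{W_3}$ and $B_2^\perp$ maps to zero in
$\cF$. In particular $\cF$ is generically a line bundle on $\PP A_2$.

We claim that $x\ot y\in W_3$. Otherwise the fiber of $Z$ over $x$ is a single point
$x\ot y_0$ with $y_0\notin\spn y$. The block $s$ shows that
$W\cap(x\ot B+A\ot y_0)$ lies in $W_3$. So $Z$ and the conic have the same tangent
space at this point, and it has dimension one. Thus $Z$ equals the conic near this
point. As $\cF$ is cyclic at $x$, it is locally $\pi_*\cO_Z(0,1)$. So $B_2^\perp$ maps
to zero at $x$ as well, and Lemma \ref{comp}(2) gives the false inclusion
$W\subset N$. The claim follows.

Next let $B'=B_2+\spn b$. If $w_2\notin A_2\ot B+A\ot B'$, then $\cF_{W''}$ vanishes
near $\PP A_2$, and Lemma \ref{comp}(2) gives a contradiction. Together with the
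symmetric statement this shows that, after scaling, $w_2=a\ot b+\tau$ with
$\tau\in N$.

The spaces $W$ of this form make up an irreducible family. For its general member
the conic is smooth, and by changing $b$ modulo $B_2$ we may assume
$w_1=x\ot b+a\ot y$. The space
\[
W_3+\spn{\,w_1-\eps\tau,\ (x+\eps a)\ot(y+\eps b)\,}
\]
contains $\eps^2w_2$, and it has border rank at most $5$ by \eqref{four}. Letting
$\eps\to0$ gives $\brank W\le5$.

\medskip
\emph{Assume that $W\subset N$.} Fix area forms $\wedge$ on $A_2$ and $B_2$. There is
a nonzero map $q:A_2\to B_2$ such that $W_3$ is the kernel of
$x\ot y\mapsto qx\wedge y$. Put $D=W/W_3$. The area forms turn the blocks $r,s$ into
maps
\[
\hat r:D\ot A_2\to B/B_2,\qquad \hat s:D\ot B_2\to A/A_2 .
\]
We first find a nonzero $\phi\in\ker\hat r$ with $q\phi\in\ker\hat s$. Choose a basis
$(a_i)$ of $A$ with $A_2=\spn{a_1,a_2}$, and let $(\alpha_i)$ be its dual. By (K),
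the tuples $(w_i)$ in $W$ with $w_i(\alpha_j)=w_j(\alpha_i)$ for all $i,j$ form a
space of dimension at least $5$. Those with all $w_i\in W_3$ form a space of
dimension $4$. Take a tuple outside the latter space.

For $j\ge3$ we have $w_j(\alpha_i)=w_i(\alpha_j)\in B_2$, so $r(w_j)=0$. By
conciseness the kernel of $r$ on $D$ has dimension at most one. If it is spanned by
the class of $w$, write $w_j\equiv\lambda_jw$ for $j\ge3$. Then
$\lambda_jw(\alpha_k)=\lambda_kw(\alpha_j)$ for $j,k\ge3$. Since $\rank s(w)=2$ by
\eqref{rs}, all $\lambda_j$ vanish. So in any case $w_j\in W_3$ for $j\ge3$, and
$\phi=w_1\ot a_1+w_2\ot a_2$ is nonzero in $D\ot A_2$. The equation
$w_1(\alpha_2)=w_2(\alpha_1)$ gives $\hat r\phi=0$. The conditions
$w_j=a_1\ot w_1(\alpha_j)+a_2\ot w_2(\alpha_j)\in W_3$ give $\hat s(q\phi)=0$.
By symmetry there is also a nonzero $\phi'\in\ker\hat s$ with
$(\adj q)\phi'\in\ker\hat r$.

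Let $\Omega$ be the closure of the set of triples $(q_0,[\phi_0],[q_0\phi_0])$ with
$q_0$ invertible. It is irreducible. We can arrange that $(q,[\phi],[\phi'])\in\Omega$
while keeping $\hat r\phi=0$ and $\hat s\phi'=0$. If $q\phi\ne0$, replace $\phi'$ by
$q\phi$. If $(\adj q)\phi'\ne0$, argue symmetrically. Otherwise $q$ has rank one,
$q\phi=0$ and $\phi'=q\phi_1$ for some $\phi_1$. Then the triple is the limit of
$(q,[\phi+\eps\phi_1],[q(\phi+\eps\phi_1)])$.

The maps $D\to N$ with $\hat r\phi=0$ and $\hat s\phi'=0$ form a vector bundle over
$\Omega$. So we may assume that $q$ and $\phi$ are invertible. Use them to identify
$A_2$, $B_2$ and $D$ with one plane $U$, so that $W_3=S^2U$ and $\hat r,\hat s$
factor through $S^2U$. Take five general $u_i\in U$ with $\sum c_iu_i^3=0$ and all
$c_i\ne0$. Each $d\in U$ gives a relation $\sum c_i(d\wedge u_i)u_i\ot u_i=0$. By
(B1), the span of $W_3$ and of the matrices
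\[
\sum_ic_i(d\wedge u_i)(u_i\ot b_i+a_i\ot u_i),\qquad d\in U,
\]
has border rank at most $5$, for any $a_i\in A$ and $b_i\in B$. Since the $u_i^2$
span $S^2U$, we obtain in this way all symmetric $\hat r$ and $\hat s$. The
components of the $b_i$ in $B_2$ give all maps $D\to(A_2\ot B_2)/W_3$. Hence
$\brank W\le5$.

\subsection{The remaining case}

Suppose first that some component $\Gamma$ has infinite image in both $\PP A$ and
$\PP B$. Two meeting lines in fibers of different projections would put us in an
earlier case. So $Z$ contains an irreducible curve $E$ contracted by neither
projection. The line through two general points of $E$ contains no third point of
$\Sigma$. If $E$ spans a plane, it is therefore a conic of bidegree $(1,1)$, and we
are in \S\ref{conic}. If $E$ is a twisted cubic, it has bidegree $(1,2)$ or $(2,1)$,
and we are in \S\ref{cubic}. Suppose that $E$ spans a $\PP^3$ and has degree at least
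$4$. A general plane section gives a relation $\sum_{i=1}^4x_i\ot y_i=0$ among three
general points of $E$ and a fourth point. By Sylvester's rank inequality,
$\dim\spn{x_i}+\dim\spn{y_i}\le4$. So both projections of $E$ are lines, and we are
in \S\ref{quadric}. Finally, if $E$ spans $\PP W$, then $T$ has rank $5$.

We may now suppose that every component is contracted by one of the projections. By
\eqref{split}, Lemma \ref{comp}(1) and (B4), we have $\brank W\le5$ unless one of the
commuting tuples lies in the second component in (B4). In that event, after possibly
exchanging $A$ and $B$, we have $\dim A=5$ and $\dim W_\Gamma\ge4$. At most one other
summand occurs in \eqref{split}, and it is spanned by a rank one matrix. So $T$ is
obtained, by linear maps on the last two factors, from a tuple in the second component
with $d=5$. For such a tuple there is a three-dimensional subspace of $A^*$ whose
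slices lie in a product of two planes. This is clear for the general tuple, and it is
a closed condition. Hence $T(A^*)$ meets some $B_2\ot C_2$ in dimension at least $3$.
Now \S\S\ref{quadric}--\ref{conic}, applied to $T(A^*)$ in place of $W$, complete the
proof of Claim \ref{five}.

\section{The case $3\times4\times4$}

\begin{lemma}\label{sing}
Let $T$ be a concise $3\times4\times4$ or $4\times4\times4$ tensor. Suppose that all
slices $T(\alpha)$ are singular, and that \eqref{kos} has rank at most $10$ for every
three of them. Then, after possibly exchanging $B$ and $C$, there are a plane
$U\subset B^*$ and a vector $c\in C$ with $T(U)\subset A\ot c$.
\end{lemma}

\begin{proof}
If all slices have rank at most $2$, this follows from (B3). Otherwise
$\adj T(\alpha)$ is a rank one matrix of cubic forms. So it is the product of a column
and a row of forms, and one of the two has degree at most $1$. By conciseness the
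degree is $1$. After possibly exchanging $B$ and $C$ we get a nonzero linear map
$k:A^*\to B^*$ with $T(\alpha)k\alpha=0$. Then
$\omega(\alpha,\alpha')=T(\alpha)k\alpha'$ is an alternating map on $E=A^*/\ker k$,
and $\dim E\ge2$ by conciseness.

If $\dim E=2$, take $U=\im k$. If $\dim E=3$ and $\omega$ is not injective on
$\Lambda^2E$, then $T(\im k)\subset A\ot C_2$. This is the assertion with $B$ and $C$
exchanged. In the other cases $\omega$ is injective on $\Lambda^2H$ for a general
three-dimensional $H\subset A^*$. For $\dim E=4$ this holds because $\omega$ maps onto
$C$, so that its kernel has dimension $2$.

The slices in $H$ are then block triangular. One diagonal block is the vector product
on $\C^3$, for which \eqref{kos} has rank $9$. The other has size one, and it adds $2$
to the rank unless it is zero. So it is zero, and all general slices in $H$ have the
same image. Any two general slices lie in such an $H$. This contradicts conciseness.
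\end{proof}

\begin{claim}\label{small}
A $3\times4\times4$ tensor for which \eqref{kos} has rank at most $10$ has border rank
at most $5$.
\end{claim}

\begin{proof}
These tensors form a determinantal locus $\Delta\subset\C^{48}$, all of whose
components have dimension at least $44$. The nonconcise tensors, and the tensors in
the conclusion of Lemma \ref{sing}, form sets of dimension at most $39$. So the
tensors with $X_0$ invertible are dense in $\Delta$. They form the product of
$\mathrm{GL}_4$ with the set of pairs of $4\times4$ matrices such that
$\rank[X,Y]\le2$.

This set of pairs is irreducible of dimension $28$; compare \cite{Hu}. Indeed, it is
the image of the variety $[X,Y]=PQ$, where $P$ is $4\times2$ and $Q$ is $2\times4$.
By \cite[Theorem 1.2]{CB} the latter variety is irreducible of dimension $32$,
provided that it contains a simple representation of the corresponding quiver. To get
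one, take $X$ diagonal with distinct eigenvalues, and take $PQ$ with zero diagonal,
where $P$ has no zero row and $Q$ has no zero column. Thus $\Delta$ is irreducible of
dimension $44$. It contains $V_5(3,4,4)$, which has dimension $44$ by
\cite[Proposition 4.10]{AOP}.
\end{proof}

\section{The case $4\times4\times4$}

\begin{claim}\label{cube}
A concise admissible $4\times4\times4$ tensor has border rank at most $5$.
\end{claim}

Let $T$ be such a tensor. Call the factor $B$ \emph{special} if
$T(U)\subset A_2\ot C_2$ for some planes $U\subset B^*$, $A_2$, $C_2$, and similarly
for the other two factors. Suppose that $T(A^*)=\spn{I,X_1,X_2,X_3}$ acts on
$V=B^*=C$. Commuting $2\times2$ matrices span at most two dimensions. So $B$ is
special if and only if the $X_i$ commute on some invariant plane in $V$, and $C$ is
special if and only if they commute on some two-dimensional quotient.

After permuting the factors, either neither $B$ nor $C$ is special, or both $A$ and
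$B$ are special. In \S\S\ref{c1}--\ref{c3} we assume the former. By Lemma \ref{sing}
we can then write $T(A^*)=\spn{I,X_1,X_2,X_3}$. In \S\ref{c4} we assume the latter.

\subsection{The case of a pencil of rank one matrices in $T(A^*)$}\label{c1}

After possibly transposing, let $X_i=uf_i$ for $i=1,2$, and put $F=\spn{f_1,f_2}$.
The vectors $u$ and $X_3u$ are independent, since otherwise the $X_i$ commute on
$V/\spn u$. The space $F$ is not invariant under $X_3$, since otherwise they commute
on $F^\perp$. The formula $[X_3,uf]=(X_3u)f-u(fX_3)$ shows that the common kernel of
the $K_i$ is $(F+FX_3)^\perp$. So $\dim(F+FX_3)=3$ by Lemma \ref{basic}. Changing the
basis of $F$ and subtracting a scalar from $X_3$, we may assume that $f_1X_3=\nu f_2$
and $f_3=f_2X_3\notin F$.

Multiply the three commutators on the left by a row $g$ with $gu=1$ and $gX_3u=s$. Up
to sign we obtain
\[
sf_1-\nu f_2,\qquad sf_2-f_3,\qquad (f_1u)f_2-(f_2u)f_1 .
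\]
By (C1) these rows are dependent for every $s$. Hence $f_1u=0$ and $\nu f_2u=0$.

Suppose that $\nu\ne0$, which means that $F$ contains no left eigenvector of $X_3$.
Then $Fu=0$. Repeating the argument with $X_0=I+\eps X_3$ gives
$F(I+\eps X_3)^{-1}u=0$, so $FX_3^ku=0$ for all $k$. Then three independent rows
annihilate two independent vectors of $\C^4$, which is impossible. So $\nu=0$.

The tuples with $f_1X_3=0$ and $f_1u=0$ form an irreducible family, and for its
general member we can scale so that $f_2u=1$. The matrices
\[
\binom u1(f_1,\,0),\qquad \binom u1(f_2,\,-1),\qquad \binom I{f_2}X_3\,(I,\,-u)
\]
extend $X_1,X_2,X_3$, and the product of any two different ones is zero. By (B4),
$\brank T\le5$.

\subsection{The case of a common kernel of dimension at least two}\label{c2}

Assume that \S\ref{c1} does not apply and that, after possibly transposing, the common
kernel of the $K_i$ has dimension at least $2$. By Lemma \ref{sing} the space $T(C^*)$
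also contains an invertible matrix. In this subsection write
$T(C^*)=\spn{I,Z_1,Z_2,Z_3}$, acting on $V=B^*=A$. Since $B$ is not special, the $Z_i$
commute on no invariant subspace of dimension at least $2$.

The kernel of \eqref{kos} consists of the symmetric matrices $L$ for which all $Z_iL$
are symmetric. For such an $L$ the space $\im L$ is invariant, and on it the $Z_i$ are
self-adjoint for the nondegenerate form defined by $L$. By assumption there is a
pencil of such matrices. Choose one for which the sum $V'$ of the images has the least
dimension.

Some member $L_0$ of the pencil has image $V'$. Otherwise, by Kronecker's normal form
for pencils of quadrics, the pencil is $x(sy+tz)$ or $x(sy+tz)+tw^2$, where $s,t$ are
the parameters and $x,y,z,w\in V$ are independent. Then $\spn{x,y}$ is invariant, and
so is its isotropic line $\spn x$, which is the intersection of two images. On
$\spn{x,y}$ the commutators are both skew and nilpotent. So they are zero, a
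contradiction.

Let $L_1$ be another member. The operator $M=L_1L_0^{-1}$ on $V'$ is self-adjoint and
nonscalar, and it commutes with the $Z_i$. Its minimal polynomial has degree $2$.
Otherwise, for an eigenvalue $\lambda$, the matrices $(M-\lambda)L_0$ and
$(M-\lambda)^2L_0$ would span a pencil with smaller $V'$. Subtracting a scalar, we may
assume $M^2=\lambda M$ and $\rank M\le\frac12\dim V'$.

If $\rank M=2$, then $V'=V$ and $\ker M=\im(M-\lambda)$. On each of the planes
$\ker M$ and $\im M\cong V/\ker M$, a general combination of commutators is skew and
nonzero, hence invertible. This contradicts Lemma \ref{basic}(1). So in orthonormal
coordinates $M=ww\trans$, and the restrictions $Z_i'$ to $V'$ are symmetric matrices
with $Z_i'w=\chi_iw$. Such triples form a vector bundle over the projective space of
the vectors $w$. Also $\dim V'\ge3$, since otherwise the $Z_i'$ would commute.

Suppose that $\dim V'=4$. For general $w$ the $Z_i$ are direct sums of a scalar and a
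symmetric $3\times3$ matrix. So $\brank T\le1+4$ by (B2).

Suppose that $\dim V'=3$, and write
$Z_i=\left(\begin{smallmatrix}Z_i'&g_i\\0&h_i\end{smallmatrix}\right)$. The
commutators of the $Z_i'$ are skew, annihilate $w$, and are not all zero. So a general
combination of them has image $w^\perp\subset V'$. By Lemma \ref{basic}(1) all
commutators of the $Z_i$ have their images in $w^\perp$. This says that the vectors
$(\chi_i-h_i)_i$ and $(w\trans g_i)_i$ in $\C^3$ are dependent, which again defines an
irreducible family. For its general member $V'=\spn w\oplus w^\perp$, and a change of
the last basis vector makes all $w\trans g_i$ zero. Then $\spn w$ splits off, and
$\brank T\le1+4$ by (B2).

\subsection{The case of one-dimensional common kernels}\label{c3}

Now the columns of the $K_i$ span three dimensions, and so do their rows. This
property does not depend on the invertible slice $X_0$ used for normalization. We
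apply (B3).

Suppose that, for some $X_0$, the span of the $K_i$ is of skew type. Then \eqref{e1}
holds with independent $u_i$ and independent $v_i$. By (C2) we have $J=\sum t_iK_i$.
Compare the coefficients of the $v_i$ in $\sum X_iK_i=\sum t_iK_i$, and those of the
$u_i$ in $\sum K_iX_i=\sum t_iK_i$. This gives exactly \eqref{e2}. So the matrices
\eqref{ext} commute, and $\brank T\le5$ by (B4).

Otherwise, for every $X_0$ we have $K(x):=\sum x_iK_i=u\,p(x)+q(x)\,v$, where the
linear maps $p$ modulo $v$ and $q$ modulo $u$ have rank $2$. Let $x_0$ span the kernel
of $q$ modulo $u$. If $vy\ne0$, then $K(x)y=0$ forces $x\in\spn{x_0}$. So (C1) gives
$K(x_0)=0$, and the $K_i$ span a space of dimension exactly $2$.

Thus every invertible slice lies in exactly one hyperplane of $T(A^*)$ for which
\eqref{kos} has rank $8$. These hyperplanes form a subset of $\PP A$ that meets a
general plane in one point, so the closure of its one-dimensional part is a line. Hence
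there is a fixed pencil of slices $\spn{X_1,X_2}$ such that
$X_1X^{-1}X_2=X_2X^{-1}X_1$ for all invertible slices $X$. Complete it to a basis
$X_0=I,X_1,X_2,X_3$. Taking $X=X_\eps:=I+\eps X_3$, we get
\begin{equation}\label{word}
X_1X_3^kX_2=X_2X_3^kX_1\qquad(k\ge0).
\end{equation}
For $i=1,2$ write $D_i=[X_3,X_i]=up_i+q_iv$. Here $p_1,p_2,v$ are independent, and so
are $q_1,q_2,u$. By \eqref{word} we have $X_1D_2=X_2D_1$, and hence $X_1u=X_2u=0$.
Normalizing by $X_\eps$ in place of $I$ replaces $D_i$ by
$X_\eps^{-2}D_iX_\eps^{-1}$. So $X_iX_\eps^{-2}u=0$, that is, $X_iX_3^ku=0$ for all
$k$. All slices commute on the span of the $X_3^ku$. As $B$ is not special, $u$ is an
eigenvector of $X_3$. The same argument applies to $v$. Also $D_iu=0$ gives $vu=0$.
For the flag $\spn u\subset\ker v\subset V$ we therefore have
\[
X_i=\begin{pmatrix}0&r_i&*\\0&Y_i&s_i\\0&0&0\end{pmatrix}\quad(i=1,2),\qquad
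X_3=\begin{pmatrix}\lambda&r_3&*\\0&Y_3&s_3\\0&0&\lambda'\end{pmatrix}.
\]
The $2\times2$ matrices $Y_1,Y_2,Y_3$ commute. The two rows
$\bar p_i=r_3Y_i+r_i(\lambda-Y_3)$ are independent, and so are the two columns
$\bar q_i=(Y_3-\lambda')s_i-Y_is_3$.

We claim that $\ker v/\spn u$ and its dual can be identified with a two-dimensional
commutative algebra $R$ containing $Y_3$, in such a way that
\begin{equation}\label{factor}
(r_i,Y_i,s_i)=\xi_i\,(\rho_1,\rho_2,\rho_3),\qquad \xi_i,\rho_j\in R,\quad i=1,2 .
\end{equation}
Suppose that some $Y_j$ is nonscalar. Adding a combination of $X_1,X_2$ to $X_3$, we
may assume that $Y_3$ is nonscalar. Take $R=\C[Y_3]$. By \eqref{word} the $2\times2$
minors of the $2\times3$ matrix $(r_i,Y_i,s_i)$ over $R$ vanish. Its entries generate
the unit ideal, since the $\bar p_i$ span $R$. This gives \eqref{factor}. Suppose next
that all $Y_j$ are scalar. Then $r_1Y_2=r_2Y_1$ and the independence of the $\bar p_i$
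force $Y_1=Y_2=0$. So $r_1,r_2$ are independent, and so are $s_1,s_2$. The matrix
$(r_is_j)$ is symmetric and invertible, and a change of basis of the pencil makes it
the identity. This gives \eqref{factor} with $R=\C\times\C$.

Let $R$ vary in the family $\C[z]/(z^2-t)$. The triples of the above shape that
satisfy \eqref{factor} then form an irreducible family. For its general member
$R=\C\times\C$ and $\rho_2$ is a unit, and we may take $\xi_1,\xi_2$ to be the two
idempotents. Then $X_1,X_2$ are congruent modulo $uv$ to rank one matrices $P_1,P_2$,
whose middle blocks span $R$. Modulo $P_1,P_2$ the matrices $I$ and $X_3$ have zero
middle block, so they are tangent vectors $\tau_1,\tau_2$ at $uv$. Thus
$T(A^*)\subset\spn{P_1,P_2}+\spn{uv,\tau_1,\tau_2}$, and $\brank T\le2+3$ by (B1).

\subsection{The case where $A$ and $B$ are special}\label{c4}

Let $U_A\subset A^*$ and $U_B\subset B^*$ be planes as in the definition. We first
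reduce to the case
\begin{equation}\label{zero}
T(U_A,U_B)=0 .
\end{equation}

Suppose that all slices in $T(C^*)$ are singular. By Lemma \ref{sing} and symmetry we
may choose $U_A$ with $T(U_A)\subset b\ot C$. Let $T(U_B)\subset A_2\ot C_2$. If some
$\beta\in U_B$ had $\beta(b)\ne0$, then $T(\beta)$ would have rank $2$ on $U_A$. So
$A_2$ and $U_A$ would pair perfectly. A nonzero $\beta'\in U_B\cap b^\perp$ would then
have $T(\beta')=0$, contrary to conciseness. Hence \eqref{zero} holds.

Suppose now that $T(C^*)=\spn{I,Z_1,Z_2,Z_3}$ acts on $V=B^*=A$. The planes $U=U_B$
and $U'=U_A^\perp$ are invariant, and the $Z_i$ commute on $U$ and on $V/U'$. If
$U=U'$, we have \eqref{zero}. If $V=U\oplus U'$, then $\brank T\le2+3$ by Lemma
\ref{basic}(2) and (B2). Otherwise choose a basis with $U=\spn{e_1,e_2}$ and
$U'=\spn{e_1,e_3}$, and let $z_{jk}\in\C^3$ be the vector of $(j,k)$ entries of the
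$Z_i$. The $Z_i$ are upper triangular with $z_{23}=0$. The pair $z_{12},z_{11}-z_{22}$
is dependent, and so is the pair $z_{24},z_{22}-z_{44}$. This family is irreducible.
For its general member, changing $e_2$ and $e_4$ makes $z_{12}=z_{24}=0$. Then
$\spn{e_2}$ splits off, and $\brank T\le1+4$ by (B2).

Assume \eqref{zero} from now on. Put $A_2=U_A^\perp$ and $B_2=U_B^\perp$. Let
$C_A,C_B\subset C$ be the smallest subspaces with
\[
T(U_A)\subset B_2\ot C_A,\qquad T(U_B)\subset A_2\ot C_B .
\]
Each has dimension $1$ or $2$. The slices $T(\alpha)$ map $U_B$ to $C_B$, so they are
block triangular. If $\dim C_B=2$, the blocks $U_B\to C_B$ have no common kernel or
cokernel, and so the general one is invertible.

\medskip
\emph{Assume that $C_A+C_B$ lies in a plane $C_2$.} Then $T$ lies in the linear space
\[
A\ot B_2\ot C_2+A_2\ot B\ot C_2+A_2\ot B_2\ot C,
\]
and we may take it general there. The spaces $T(C_2^\perp)$, $T(U_A)$, $T(U_B)$ are
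three general pencils of $2\times2$ matrices. The maps $g:B_2\to A_2$, $h:C_2\to B_2$
and $k:C_2\to A_2$ which make them symmetric also form three general pencils. The
products $gh$ sweep out a surface in $\PP^3$, so some invertible $gh$ equals some $k$.
This identifies $A_2,B_2,C_2$ with one plane $U$ so that the three pencils lie in
$S^2U$. Since $U\ot S^2U+S^2U\ot U=U^{\ot3}$, the tensor $T$ lies in the sum of the
tangent spaces at five general points $u_i^{\ot3}$. These points satisfy a relation
with nonzero coefficients. By (B1), $\brank T\le5$.

\medskip
\emph{Assume that $C=C_A\oplus C_B$.} Then $T=T_1+T_2$ with $T_1\in A\ot B_2\ot C_A$
and $T_2\in A_2\ot B\ot C_B$. By Lemma \ref{basic}(2) we have $\dim T_1(A^*)\le3$, and
symmetrically $\dim T_2(B^*)\le3$. The general such pair has the form
\[
T_1=(\text{rank }2)+a\ot M_1,\qquad T_2=(\text{rank }2)+b\ot M_2,
\]
with $a\in A_2$ and $b\in B_2$. Here $M_1\in B_2\ot C_A$ may be changed modulo the
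pencil $T(U_A)$, so we may take $M_1=b\ot c$. Similarly we may take $M_2=a\ot c'$.
The two remaining terms add up to $a\ot b\ot(c+c')$. So $T$ has rank at most $5$.

\medskip
\emph{Assume that $\dim(C_A+C_B)=3$, $\dim C_B=2$ and $T(U_A)\cap(B\ot C_B)=0$.} The
second diagonal blocks $B^*/U_B\to C/C_B$ of the slices in $T(U_A)$ fill out
$B_2\ot(C_A+C_B)/C_B$. By conciseness the second blocks of all slices span at least
three dimensions. So there is an invertible slice, and by Lemma \ref{basic}(2) they
span exactly three dimensions. Normalize so that $U=U_B=C_B$ and
$T(A^*)=\spn{I,X_1,X_2,Y}$, where $X_1,X_2$ span $T(U_A)$ and $\im Y\subset U$.

We claim that some plane $C'\supset C_A$ meets $\ker Y$ nontrivially. This is clear if
$\dim C_A=1$. Otherwise $C_A=\spn{e,e'}$ with $e\in U$. Then $X_i=e'g_i+e\,g_iG$, where
$g_1,g_2$ is a basis of $(V/U)^*$ and $G$ is a nonscalar endomorphism of $V/U$. For
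general $y$ the vectors $X_1y,X_2y$ span $C_A$, and $[X_1,X_2]y\notin U$. Since
$[Y,X_i]y=YX_iy\in U$, condition (C1) shows that $Y$ is not injective on $C_A$. This
proves the claim.

Consider all triples $X_1,X_2:V/U\to C'$ and $Y:V\to U$ such that the plane $C'$ meets
$\ker Y$. They form an irreducible family. For its general member $V=U\oplus K$ with
$K=\ker Y$, and
\[
T(A^*)\subset\spn{I_U,Y}+\spn{I_K,X_1,X_2},
\]
where $I_U,I_K$ are the two projections. Since $\dim(K+C')=3$, the summands have
formats $2\times2\times2$ and $3\times2\times3$. By (B2), $\brank T\le2+3$.

\medskip
\emph{Assume that none of the above holds, even after exchanging $A$ and $B$.} Then
$C_A,C_B$ are planes that meet in a line $\spn{c_0}$, and both $T(U_A)$ and $T(U_B)$
contain a rank one matrix with factor $c_0$. Omitting tensor signs, the general member
of this irreducible family is
\[
T=a_1b_1c_0+a_2b_2c_1+a_3b_3c_0+a_4b_4c_2+\sum_{i=3,4}\ \sum_{j=1,2}a_ib_jd_{ij},
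\qquad d_{ij}\in C .
\]
By changing $a_1,a_2$ modulo $A_2=\spn{a_3,a_4}$ and $b_3,b_4$ modulo
$B_2=\spn{b_1,b_2}$, we can change $d_{32},d_{41},d_{42}$ freely modulo
$\spn{c_0,c_1}$, $\spn{c_0,c_2}$, $\spn{c_1,c_2}$ respectively. The three hyperplanes
$\spn{d_{32},c_0,c_1}$, $\spn{d_{41},c_0,c_2}$, $\spn{d_{42},c_1,c_2}$ meet in a line
$\spn t$, and generically $t\notin\spn{c_0,c_1,c_2}$. So we may assume that
$d_{32},d_{41},d_{42}$ are nonzero multiples of $t$. The double sum is then
$a\,b\,t+a_3b_1c$ for suitable $a,b,c$. Hence
\[
T=(a_1b_1c_0+a_3b_3c_0+a_3b_1c)+a_2b_2c_1+a_4b_4c_2+a\,b\,t .
\]
The term in parentheses is a tangent vector at $a_3b_1c_0$. So $\brank T\le2+3$. This
completes the proof of Claim \ref{cube}.

\section{The defining polynomials of $V_5(m,n,l)$}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $T$ be admissible. Passing to a restriction, we may assume that $T$ is concise and
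that $m\le n\le l$. By (F), $l\le5$. If $m\le2$ or $m=n=3$, then (B2) applies.
Otherwise $T$ is covered by Claim \ref{five} if $l=5$, and by Claim \ref{small} or
Claim \ref{cube} if $l=4$.
\end{proof}

To obtain a finite list of polynomials, apply to $T$ three matrices with indeterminate
entries, in each order of the factors. Impose the conditions on the resulting
restriction, and collect the coefficients of the monomials in the indeterminates. This
gives the following polynomials in the entries of $T$.
\begin{center}
\begin{tabular}{llc}
Condition&Polynomials&Degrees\\\hline
(F)&minors of a flattening&$6$\\
(K)&minors of \eqref{kos}&$11,\ 16,\ 21$\\
(C1)&$3\times3$ minors of $(K_1y,K_2y,K_3y)$&$15$\\
(C2)&$4\times4$ minors of the $16\times4$ matrix $(K_1,K_2,K_3,J)$&$24$\\
(S)&entries of $\sigma$ and of $\psi\eta$&$6$ and at most $17$
\end{tabular}
\end{center}
Their common zeros are exactly $V_5(m,n,l)$. We do not claim that they generate the
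ideal, or that these degrees are the least possible. Sections 4 and 5 use neither (S)
nor the case $k=5$ of (K), so we also have the following.

\begin{corol}
The variety $V_5(4,4,4)$ is cut out by the Koszul conditions of degrees $11$ and $16$
and the commutator conditions of degrees $15$ and $24$.
\end{corol}

The Koszul conditions alone do not define $V_5(4,4,4)$. Consider the tensor whose
slices are $I_4$ and $\mathfrak{sl}_2\oplus0$. It violates (C2). It satisfies (K) for
$k=4$, and hence for $k=5$, because it has a rank one slice in every direction. It also
satisfies (K) for $k=3$. In the given direction the commutators have rank at most $2$.
In the other two directions the slices share a zero block of size $2\times3$, which
bounds the rank of \eqref{kos} by $9$.

Finally, a tensor lies in the variety of the general Markov model with $r$ states on a
trivalent tree if and only if its three-way flattening at each interior vertex has
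border rank at most $r$ \cite{AR,DK}. Theorem \ref{main} therefore gives defining
invariants for five states, for instance four nucleotides and a gap.

\begin{corol}
On every trivalent tree, the variety of the general Markov model with five states is
cut out by polynomials of degree at most $24$, namely by the conditions of Theorem
\ref{main} on the flattenings at the interior vertices.
\end{corol}

\begin{thebibliography}{99}\small

\bibitem{AOP} H. Abo, G. Ottaviani and C. Peterson, Induction for secant varieties of
Segre varieties, \emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{AR} E. S. Allman and J. A. Rhodes, Phylogenetic ideals and varieties for the
general Markov model, \emph{Adv. in Appl. Math.} 40 (2008).

\bibitem{BO} D. J. Bates and L. Oeding, Toward a salmon conjecture, \emph{Exp. Math.}
20 (2011).

\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of
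quivers, \emph{Compositio Math.} 126 (2001).

\bibitem{DK} J. Draisma and J. Kuttler, On the ideals of equivariant tree models,
\emph{Math. Ann.} 344 (2009).

\bibitem{EH} D. Eisenbud and J. Harris, Vector spaces of matrices of low rank,
\emph{Adv. Math.} 70 (1988).

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Resultants and Chow forms via exterior
syzygies, \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem{Fr} S. Friedland, On tensors of border rank $l$ in $\C^{m\times n\times l}$,
\emph{Linear Algebra Appl.} 438 (2013).

\bibitem{FG} S. Friedland and E. Gross, A proof of the set-theoretic version of the
salmon conjecture, \emph{J. Algebra} 356 (2012); arXiv:1104.1776.

\bibitem{Hu} K. Hulek, A remark on certain matrix varieties, \emph{Linear and
Multilinear Algebra} 10 (1981).

\bibitem{JJ} J. Jagie{\l}{\l}a and J. Jelisiejew, Unrestrictions and concise secant
varieties, arXiv:2604.24879.

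\bibitem{JLP} J. Jelisiejew, J. M. Landsberg and A. Pal, Concise tensors of minimal
border rank, \emph{Math. Ann.} 388 (2024).

\bibitem{JS} J. Jelisiejew and K. \v{S}ivic, Components and singularities of Quot
schemes and varieties of commuting matrices, \emph{J. Reine Angew. Math.} 788 (2022).

\bibitem{Ko} P. Koiran, On the uniqueness and computation of commuting extensions,
\emph{Linear Algebra Appl.} 703 (2024).

\bibitem{LM} J. M. Landsberg and L. Manivel, On the ideals of secant varieties of Segre
varieties, \emph{Found. Comput. Math.} 4 (2004).

\bibitem{LO} J. M. Landsberg and G. Ottaviani, New lower bounds for the border rank of
matrix multiplication, \emph{Theory Comput.} 11 (2015).

\bibitem{LW} J. M. Landsberg and J. Weyman, On the ideals and singularities of secant
varieties of Segre varieties, \emph{Bull. Lond. Math. Soc.} 39 (2007).

\bibitem{Li} J. Li, Rank and border rank additivity of complex tensors with a Hankel
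summand, arXiv:2610.24982.

\bibitem{OS} L. Oeding and S. V Sam, Equations for the fifth secant variety of Segre
products of projective spaces, \emph{Exp. Math.} 25 (2016).

\bibitem{St} V. Strassen, Rank and optimal computation of generic tensors,
\emph{Linear Algebra Appl.} 52/53 (1983).

\bibitem{We} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge
University Press, 2003.

\end{thebibliography}

\end{document}
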